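\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\Rd{\mathbb R^d}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\sF{\mathscr F}
\def\sH{\mathscr H}
\def\sW{\mathscr W}
\def\hp{\mathsf p}
\def\sq{\mathsf q}
\def\sT{\mathsf T}
\def\su{\mathsf u}
\def\sfb{\mathsf b}
\def\sD{\mathsf D}

\title[Explosion of BTBM and time-fractional SIEs]
{Brownian-time and time-fractional SIEs on $\R_+\times\Rd$: an integral test for explosion and almost sure exponential growth}
\author{Claude}
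\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic integral equation (SIE)
\[
U(t,x)=\int_{\Rd}K_t(x-y)u_0(y)\,dy+\int_0^t\!\!\int_{\Rd}K_{t-s}(x-y)a(U(s,y))\,\sW(ds\times dy),
\]
driven by space-time white noise. The kernel is the density of Brownian-time Brownian motion (BTBM) in $d=1,2,3$ or, more generally, the time-fractional heat kernel of order $\beta\in[\frac12,1)$. Let $H=\frac12-\frac{\beta d}4$ be the temporal H\"older exponent of the solutions, so that $H=\frac{4-d}8$ for BTBM. Suppose $|a(u)|\asymp|u|g(|u|)$, with $g$ nondecreasing and growing at most like a small power. We prove that the solution with nonzero compactly supported data explodes in finite time, almost surely, if
\[
\int_1^\infty\frac{du}{u\,g(u)^{1/H}}<\infty,
\]
and that it is global otherwise. Thus $a(u)=u\log^\theta(e+|u|)$ causes explosion exactly when $\theta>H$. For Lipschitz $a$ with $|a(u)|\ge c|u|$, the running supremum grows exponentially, almost surely. The stochastic heat equation, which is the case $\beta=1$, behaves quite differently: it dissipates under linear noise and does not explode for any power below $3/2$. The proofs use no comparison principle. They show that a kernel with memory traps more noise than a bounded solution can cancel.
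\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Motivation and the first main theorem}
Let the clock of a $d$-dimensional Brownian motion be the modulus of an independent linear Brownian motion. The result is the Brownian-time Brownian motion of Allouba and Zheng \cite{AZ}. In \cite{A}, Allouba showed that its density has a strong smoothing effect on white noise. The associated SIE has real-valued solutions for $d=1,2,3$. They are H\"older continuous in time with any exponent below $\frac{4-d}8$, and nearly Lipschitz in space when $d\le2$. By these measures the BTBM SIE is better behaved than the stochastic heat equation.

Both main theorems of \cite{A} assume that the diffusion coefficient grows at most linearly. For the heat equation this assumption is far from necessary. Mueller \cite{M91} proved that $a(u)=u^\gamma$ gives global solutions when $\gamma<\frac32$, and Salins \cite{S} extended this to $|a(u)|\le C(1+|u|^{3/2})$. Explosion occurs with positive probability when $\gamma>\frac32$ \cite{MS,M00}.\footnote{These results concern a bounded interval or a circle. For non-explosion on the line when $\gamma<\frac32$, see \cite[Section 8]{Kr}.} One might expect a more regularizing kernel to tolerate at least some superlinear power. We show that it does not, and we locate the threshold exactly.

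Fix $\beta\in[\frac12,1)$ and an integer $1\le d<2/\beta$. In particular $d\le 3$. Let $\hp_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Let $\sq_s$ be the density on $(0,\infty)$ with Laplace transform $e^{-s\lambda^\beta}$, and let $S$ be a random variable such that $S^{-1/\beta}$ has density $\sq_1$. The time-fractional heat kernel is
\begin{equation}\label{kernel}
K_t(x)=\E\,\hp_{t^\beta S}(x),
\end{equation}
and the equation we study is
\begin{equation}\label{sie}
U(t,x)=K_tu_0(x)+\int_0^t\!\!\int_{\Rd}K_{t-s}(x-y)\,a(U(s,y))\,\sW(ds\times dy).
\end{equation}
Here $K_tu_0$ is the spatial convolution, $\sW$ is white noise on $\R_+\times\Rd$, and the integral is that of Walsh \cite{W}. When $\beta=\frac12$, the BTBM density is $K_{t/8}$. This change of time only multiplies $a$ by $\sqrt8$, so \eqref{sie} contains the BTBM SIE. For general $\beta$ it is the mild form of the time-fractional equation of \cite{MN,CHN}. We put
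\[
H=\tfrac12-\tfrac{\beta d}4\in(0,\tfrac12).
\]

Our condition on $a$ is the following. There are $C_0>0$, $\rho\in[0,1]$ and $g:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{G}\tag{Gr}
\begin{cases}
(a)\ \ a\text{ is continuous};\\
(b)\ \ g(u)\text{ is nondecreasing and }u^{-\rho}g(u)\text{ is nonincreasing};\\
(c)\ \ |u|g(|u|)\le|a(u)|\le C_0\bigl(1+|u|g(|u|)\bigr),\quad u\ne0.
\end{cases}
\end{equation}
The test is the convergence of an Osgood-type integral:
\begin{equation}\label{O}\tag{Osg}
\int_1^\infty\frac{du}{u\,g(u)^{1/H}}<\infty .
\end{equation}
Suppose that $a$ is locally Lipschitz, $a(0)=0$, and $u_0$ has compact support. Truncating $a$ then gives a unique solution of \eqref{sie} up to the \emph{explosion time} $\zeta$, at which $\sup_x|U(t,x)|$ first becomes unbounded. We recall this construction in Section \ref{s:first}.

\begin{framed}
\begin{thm}[The integral test]\label{t:test}
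There is $\rho_0=\rho_0(\beta,d)>0$ with the following property. Let $a$ be locally Lipschitz with $a(0)=0$, and let \eqref{G} hold with $\rho\le\rho_0$. Let $u_0\in\mathrm C^2_c(\Rd)$, $u_0\not\equiv0$.
\begin{enumerate}
\item[(a)] If \eqref{O} fails, then $\zeta=\infty$ almost surely.
\item[(b)] If \eqref{O} holds, then $\zeta<\infty$ almost surely. Moreover, $\P(\zeta\le T)>0$ for every $T>0$.
\end{enumerate}
\end{thm}
\end{framed}

The data in (b) may be arbitrarily small. The theorem also applies to every coefficient in the class, not only to specially constructed ones.

\begin{cor}[The BTBM SIE]\label{c:btbm}
Consider the BTBM SIE in dimension $d=1,2,3$, with $0\not\equiv u_0\in\mathrm C^2_c(\Rd)$. For $a(u)=u\log^\theta(e+|u|)$, the solution is global if $0\le\theta\le\frac{4-d}8$, and it explodes almost surely if $\theta>\frac{4-d}8$. It also explodes almost surely for $a(u)=|u|^\gamma$ with $1<\gamma\le1+\rho_0$.
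\end{cor}

Indeed, in the first case \eqref{G} holds for any $\rho>0$ with $g(u)=c\log^\theta(A+u)$, where $A$ is large and $c$ is small. In the second case take $g(u)=u^{\gamma-1}$. So the temporal H\"older exponent found in \cite{A} is also the critical exponent for explosion.

\subsection{Second main theorem: weak solutions and bounded data}
Explosion needs neither a Lipschitz condition nor decay of the data. Since solutions with bounded data may be unbounded in space, we use the customary growth class.

\begin{defn}[Tempered solutions]
Let $\sW$ be a white noise on some filtered probability space satisfying the usual conditions, and let $\sigma$ be a stopping time. A \emph{tempered solution up to $\sigma$} is an adapted random field $U$, defined and continuous for finite $t\le\sigma$ and $x\in\Rd$, such that:
\begin{enumerate}
\item[(i)] $\sup_{t\le\sigma\wedge T}\sup_xe^{-\varepsilon|x|}|U(t,x)|<\infty$ a.s., for all $\varepsilon,T>0$;
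\item[(ii)] for each $(t,x)$, equation \eqref{sie} holds a.s.\ on $\{t\le\sigma\}$, the integrand being zero after $\sigma$.
\end{enumerate}
\end{defn}

\begin{framed}
\begin{thm}[Nonexistence]\label{t:non}
Assume \eqref{G} with $\rho\le\rho_0$, assume \eqref{O}, and let $0\not\equiv u_0\in\mathrm C^2_b(\Rd)$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for all $T\ge1$, every tempered solution up to a stopping time $\sigma\le T$ satisfies $\E\sigma\le C\sqrt T$.
\item[(b)] There is no tempered solution on any deterministic interval $[0,T_0]$, $T_0>0$, on any probability space.
\end{enumerate}
\end{thm}
\end{framed}

\subsection{Third main theorem: the Lipschitz case}
The same instability is present in the solutions of \cite[Theorem 1.1]{A}.

\begin{framed}
\begin{thm}[Almost sure exponential growth]\label{t:lin}
Let $a$ be globally Lipschitz, with $|a(u)|\ge c_0|u|$ for some $c_0>0$, and let $0\not\equiv u_0\in\mathrm C^2_b(\Rd)$. There are constants $\kappa,c>0$ such that the solution of \eqref{sie} satisfies
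\[
\liminf_{t\to\infty}\frac1t\log\Bigl(\sup_{s\le t}\sup_{x\in\Rd}e^{-\kappa|x|}|U(s,x)|\Bigr)\ge c\qquad\text{almost surely.}
\]
\end{thm}
\end{framed}

This includes $a(u)=\lambda u$, for any $\lambda\ne0$, with compactly supported data. For the heat equation with such a coefficient and nonnegative data, the total mass is a nonnegative martingale. On the circle that solution tends to zero exponentially fast \cite{KKMS}.

\subsection{Earlier work}
The Lipschitz theory of \eqref{sie} is developed in \cite{A,A2,MN,CHN}, and exact moduli of continuity for additive noise are in \cite{AX}. Exponential growth of \emph{moments} is known; see \cite{CHN,CGS}. The closest results on superlinear coefficients are those of Mijena and Nane \cite{MN} and of Asogwa, Mijena and Nane \cite{AMN}, who rule out solutions with finite second moments.

Moment statements do not decide what the paths do. For the heat equation, moments grow exponentially under linear noise while the paths decay, and second moments can become infinite under superlinear noise while the paths stay finite. We know of no earlier pathwise explosion theorem, and no almost sure exponential growth theorem, for \eqref{sie} with $\beta<1$.

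Non-explosion under logarithmic or Osgood-type growth has been proved for heat equations with drift \cite{DKZ,CFHS} and for wave equations \cite{M97,MSS}. Our proof of Theorem \ref{t:test}(a) is a variant of the truncation and moment method of \cite{DKZ}. The main contribution of this article is the converse.

\subsection{The trapping approach}
Equation \eqref{sie} has the weak form
\begin{equation}\label{weak}
\begin{split}
\langle U_t,f\rangle=\langle u_0,f\rangle&+\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}\langle U_s,\Delta f\rangle\,ds\\
&+\int_0^t\!\!\int_{\Rd}f(y)\,a(U(s,y))\,\sW(ds\times dy).
\end{split}
\end{equation}
Suppose that $|U|$ reaches a new height $v$ and then stays below $2v$ for a long time, measured in the natural unit $g(v)^{-1/H}$. Two things follow.

First, $U$ is small most of the time and the total quadratic variation of the noise is moderate. The reason is that any activity has a fair chance of being amplified to the height $2v$. This is also true of the heat equation.

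Second, when $U$ is small most of the time, the memory term in \eqref{weak} fades, because $\beta<1$. For $\beta=1$ this term survives and carries away whatever the noise has deposited. For $\beta<1$ the deposit is trapped, and the martingale term has to cancel it in every small ball at once. There is too little quadratic variation for that.

Hence the height doubles within a time of order $g(v)^{-1/H}$, and \eqref{O} says that these times are summable.

Following doubling times is an idea of Mueller \cite{M91}. To avoid losing logarithms, we recenter at each new record with an exponential weight. This resembles the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

Section \ref{s:dens} contains the kernel estimates. Section \ref{s:trap} makes the two steps above precise, and Section \ref{s:rec} adds up the doubling times. The three theorems are proved in Sections \ref{s:second}--\ref{s:third}. Section \ref{s:conc} lists what remains open.

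\section{Proof of results}

\subsection{Density estimates}\label{s:dens}
Constants $c,C$ may change from line to line. We write $B_r$ for the closed ball of radius $r$ about $0$, and
\[
\psi(u)=ug(u),\qquad\alpha=H/2,\qquad\|f\|_\kappa=\|fe^{\kappa|\cdot|}\|_{L^2(\Rd)}.
\]
For $\mu\ge0$ and $t>0$, define
\[
K^\mu_t=\E\bigl[e^{-\mu t^\beta S}\hp_{t^\beta S}\bigr],\qquad
J^\mu_t=\int_0^\infty\mu e^{-\mu s}\sq_s(t)\,\hp_s\,ds,
\]
and let both vanish for $t<0$. Thus $K^0=K$. The killed kernel $K^\mu$ will let us estimate regularity locally in space.

We use the following classical facts \cite{MSt,Zol}. The variable $S$ has a bounded density and finite exponential moments of all orders. The density $\sq_1$ is bounded and unimodal. Finally, the Fourier--Laplace transforms in $(x,t)$ are
\begin{equation}\label{FL}
\widehat{K^\mu}(\lambda,\xi)=\frac{\lambda^{\beta-1}}{\lambda^\beta+|\xi|^2+\mu},\qquad
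\widehat{J^\mu}(\lambda,\xi)=\frac{\mu}{\lambda^\beta+|\xi|^2+\mu}.
\end{equation}

\begin{lem}\label{l:ker}
For $R,h\ge0$ and $y\in\Rd$, put
\[
\mathcal V^\mu_\kappa(R,h,y)=\int_{-h}^R\|K^\mu_{r+h}(\cdot+y)-K^\mu_r\|_\kappa^2\,dr .
\]
\begin{enumerate}
\item[(a)] Fix $\kappa,T>0$. For $r,R,h,|y|\le T$ we have $\|K_r\|_\kappa\le Cr^{H-1/2}$ and $\mathcal V^0_\kappa(R,h,y)\le C(h+|y|)^{2H}$.
\item[(b)] For all $R>0$ and $h,|y|\le8$,
\[
\mathcal V^1_{1/4}(R,h,y)\le C(h+|y|)^{2H}\log(2+R).
\]
\item[(c)] For $0\le h\le 1$ and $|y|\le1$,
\[
\int_\R\int_{\Rd}|J^1_{r+h}(x+y)-J^1_r(x)|\,e^{|x|/8}\,dx\,dr\le C(h^\beta+|y|).
\]
\item[(d)] For $f\in\mathrm C^2_b(\Rd)$ and $t,t'\ge0$,
\[
|K^\mu_tf(x)-K^\mu_{t'}f(x')|\le C\|f\|_{\mathrm C^2}\bigl(|x-x'|+(1+\mu)|t-t'|^\beta\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Each of $\hp_s$, $\sqrt s|\nabla\hp_s|$ and $s|\partial_s\hp_s|$ is at most $Cs^{-d/2}e^{-|x|^2/5s}$, and $\kappa|x|\le2\kappa^2s+|x|^2/8s$. Put $\nu=\frac d4+\frac H2<1$. For bounded $y$ we obtain
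\begin{gather*}
\|\hp_s\|_\kappa+s\|\partial_s\hp_s\|_\kappa\le Cs^{-d/4}e^{2\kappa^2s},\\
\|\hp_s(\cdot+y)-\hp_s\|_\kappa\le C|y|^Hs^{-\nu}e^{2\kappa^2s}.
\end{gather*}
Set $s=r^\beta S$ and apply Minkowski's inequality. In the range of (a), and for all $r>0$ in the setting of (b), this gives
\begin{gather*}
\|K^\mu_r\|_\kappa+r\|\partial_rK^\mu_r\|_\kappa\le Cr^{H-1/2},\\
\|K^\mu_r(\cdot+y)-K^\mu_r\|_\kappa\le C|y|^Hr^{-\beta\nu}.
\end{gather*}
By the first bound, time increments contribute at most $Ch^{2H}$ to $\mathcal V$. Since $2\beta\nu=1-(2-\beta)H<1$, the second bound is square integrable near $0$. This proves (a).

In (b), the density of $r^\beta S$ is at most $Cr^{-\beta}$, and $s^{-\nu}e^{-7s/8}$ is integrable. So the spatial increment is also at most $C|y|^Hr^{-\beta}$. As $\beta\ge\frac12$, we have $\int_1^Rr^{-2\beta}dr\le\log R$ for $R\ge1$, and (b) follows.

For (c), unimodality and scaling give $\|\sq_s(\cdot+h)-\sq_s\|_{L^1}\le C\min(1,hs^{-1/\beta})$. The Gaussian bounds above then show that the left side of (c) is at most
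\[
C\int_0^\infty e^{-s/2}\bigl(\min(1,hs^{-1/\beta})+|y|s^{-1/2}\bigr)ds\le C(h^\beta+|y|).
\]
For (d), the map $s\mapsto e^{-\mu s}\hp_s*f(x)$ has Lipschitz constant at most $C(1+\mu)\|f\|_{\mathrm C^2}$, and $|t^\beta-t'^\beta|\le|t-t'|^\beta$.
\end{proof}

Parts (a) and (b) will be used together with the Burkholder inequality and Kolmogorov's continuity theorem. They then bound all moments of the $\alpha$-H\"older seminorm of a stochastic convolution on a box. We always take continuous versions.

\begin{lem}\label{l:forms}
Assume \eqref{G}. A tempered solution satisfies \eqref{weak} for $t\le\sigma$ and $f\in\mathrm C_c^\infty(\Rd)$. For each $\mu>0$ and $t\le\sigma$ it also satisfies
\begin{equation}\label{killed}
\begin{split}
U(t,x)=K^\mu_tu_0(x)&+\int_0^tJ^\mu_{t-s}U_s(x)\,ds\\
&+\int_0^t\!\!\int_{\Rd}K^\mu_{t-s}(x-y)\,a(U(s,y))\,\sW(ds\times dy).
\end{split}
\end{equation}
\end{lem}

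\begin{proof}
By \eqref{FL},
\[
K_tf=f+\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}K_s\Delta f\,ds,\qquad
K_t=K^\mu_t+\int_0^tJ^\mu_{t-s}*K_s\,ds .
\]
Insert these identities in \eqref{sie} and use the stochastic Fubini theorem. To justify this, stop when $\sup_xe^{-\varepsilon|x|}|U|$ reaches $N$, where $\varepsilon\le\sqrt\mu/8$. Then $|a(U)|\le C_Ne^{2\varepsilon|x|}$. By Lemma \ref{l:ker}(a), the $L^2(\Omega)$ norm of the stochastic convolution obeys a bound of the same form on bounded time intervals. This bound is integrable against $J^\mu$. Now let $N\to\infty$.
\end{proof}

\subsection{The trapping estimate}\label{s:trap}
The next proposition is the core of the article. It is stated in units in which the current record has height one and the noise is strong.

\begin{prop}\label{p:trap}
There are $\Lambda\ge1$, $m\in\mathbb N$ and $c,C>0$, depending only on $\beta$ and $d$, with the following property. Let $D\ge2$ be an integer and $\sT=D^m$. Let $\tau$ be a stopping time, and let $t_*\ge0$ be $\sF_0$-measurable. Let $u$ be continuous and adapted on $[-t_*,\tau]\times\Rd$, and $\sF_0$-measurable at negative times. Let $b$ be predictable and zero after $\tau$, and put
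\[
M_t(f)=\int_0^t\!\!\int_{\Rd}f(y)\,b(s,y)\,\sW(ds\times dy).
\]
Assume that
\begin{enumerate}
\item[(i)] $|u(s,y)|\le2e^{|y|/8}$ and $|b(s,y)|\le De^{|y|/4}$;
\item[(ii)] $|b(s,y)|\ge\Lambda|u(s,y)|$ whenever $0\le s\le\tau$ and $|u(s,y)|\ge1/\sT$;
\item[(iii)] for every $f\in\mathrm C^\infty_c(\Rd)$, the following process is constant on $[0,\tau]$:
\[
\langle u_t,f\rangle-\frac1{\Gamma(\beta)}\int_{-t_*}^t(t-s)^{\beta-1}\langle u_s,\Delta f\rangle\,ds-M_t(f).
\]
\end{enumerate}
Then the event
\[
E_D=\bigl\{\tau\ge\sT,\ \ |u|\ge\tfrac12\text{ on }[0,1/D]\times B_{1/D}\bigr\}
\]
satisfies $\P(E_D\mid\sF_0)\le Ce^{-cD}$.
\end{prop}

\begin{proof}
We may assume that $\tau\le\sT$ and that $D$ is large. All probabilities are conditional on $\sF_0$. Take
\[
q=\frac2{1+\beta}\in(1,2),\qquad m\ge\frac{78}{1-\beta}.
\]
Fix a nonzero $\varphi\in\mathrm C_c^\infty$ supported in $B_1$, with $0\le\varphi\le1$. By (iii), for $0\le r\le t\le\tau$,
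\begin{equation}\label{restart}
M_t(f)-M_r(f)+Y_{r,t}(f)=\langle u_t,f\rangle-\frac1{\Gamma(\beta)}\int_r^t(t-s)^{\beta-1}\langle u_s,\Delta f\rangle\,ds,
\end{equation}
where
\[
Y_{r,t}(f)=\langle u_r,f\rangle+\frac1{\Gamma(\beta)}\int_{-t_*}^r\bigl[(t-s)^{\beta-1}-(r-s)^{\beta-1}\bigr]\langle u_s,\Delta f\rangle\,ds .
\]
On $\{r\le\tau\}$, the variable $Y_{r,t}(f)$ is defined for every $t\ge r$ and is $\sF_r$-measurable. The absolute value of the bracket has integral at most $(t-r)^\beta/\beta$.

\smallskip
\emph{Step 1: a bounded solution is small most of the time.}
Let $\sH=L^2(\Rd,e^{-|x|}dx)$, with norm $\|\cdot\|$. For integers $k\ge0$, put
\[
\su_k^2=\int_k^{k+1}\mathbf 1_{s\le\tau}\|u_s\|^2ds,\qquad\sfb_k^2=\int_k^{k+1}\|b_s\|^2ds .
\]
Both vanish for $k\ge\sT$. By (i) and (ii),
\begin{equation}\label{ub}
\sfb_k\le CD,\qquad\su_k\le\Lambda^{-1}\sfb_k+C/\sT .
\end{equation}
The formula $Z_t(x)=M_t(\varphi(\cdot-x))$ defines a continuous $\sH$-valued martingale. Since $\|\varphi(y-\cdot)\|^2\asymp e^{-|y|}$, its scalar quadratic variation has density comparable to $\|b_t\|^2$.

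Work on $\{\tau>k\}$, write $\E_k=\E[\,\cdot\mid\sF_k]$, and define the $\sH$-valued variables
\begin{align*}
A_k&=\int_{k+1}^{k+2}(Z_t-Z_k)\,dt=\int_k^{k+2}\min(1,k+2-s)\,dZ_s,\\
\bar Y_k(x)&=\int_{k+1}^{k+2}Y_{k,t}(\varphi(\cdot-x))\,dt .
\end{align*}
By (i), and by \eqref{restart} at the time $t\wedge\tau$, we have $\|A_k\|+\|\bar Y_k\|\le C$. Convolution with $\varphi$ or with $\Delta\varphi$ is bounded on $\sH$. So on $\{\tau\ge k+2\}$, identity \eqref{restart} gives the better bound
\[
\|A_k+\bar Y_k\|\le C(\su_k+\su_{k+1}).
\]

For a continuous Hilbert-space-valued martingale started at zero, the $q$th moment of the terminal value is comparable to the $(q/2)$th moment of the quadratic variation. This is the Burkholder--Davis--Gundy inequality \cite{MR} combined with Doob's inequality, and it is here that we need $q>1$. Also $\bar Y_k=\E_k[A_k+\bar Y_k]$. Therefore
\begin{equation}\label{hazard}
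c\,\E_k\sfb_k^q\le\E_k\|A_k\|^q\le2^q\E_k\|A_k+\bar Y_k\|^q\le C\,\E_k\bigl[\su_k^q+\su_{k+1}^q+\mathbf 1_{k<\tau<k+2}\bigr].
\end{equation}
On $\{\tau\le k\}$ we have $\sfb_k=0$, so the outer inequality holds there too.

Let $\Sigma_j=\E_j\sum_{k\ge j}\sfb_k^q$, which is finite. Summing \eqref{hazard} and using \eqref{ub}, we get
\[
c\,\Sigma_j\le C\Lambda^{-q}\Sigma_j+C\sT^{1-q}+C .
\]
These constants depend only on $\beta$ and $d$. Fix $\Lambda$ so large that the first term on the right can be absorbed. Then $\Sigma_j\le C_1$ for all $j$.

We now use Khasminskii's argument. Each $\sfb_k^q$ is $\sF_{k+1}$-measurable and at most $CD^2$. Apply Markov's inequality at the successive times at which the partial sums pass the multiples of $2C_1+CD^2$. This shows that $\sum_k\sfb_k^q\le D(2C_1+CD^2)$ outside an event of probability $2^{-D}$. Off this event, \eqref{ub} and H\"older's inequality give
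\begin{align}
\int_0^\tau\!\!\int_{B_1}b^2\,dy\,ds&\le C\sum_k\sfb_k^2\le CD^4,\label{smallqv}\\
\int_0^\tau\!\!\int_{B_1}|u|\,dy\,ds&\le C\sum_k\su_k\le CD^3\,\sT^{(1-\beta)/2}.\label{smallu}
\end{align}

\smallskip
\emph{Step 2: the initial deposit.}
Put $\delta=1/D$ and $r=D^{-18/d}$. Choose $L\ge c(\delta/r)^d\ge cD^{15}$ disjoint balls of radius $r$ in $B_\delta$. Denote their centers by $y_1,\dots,y_L$, and let $f_l=\varphi((\cdot-y_l)/r)$. Define the $\sF_0$-measurable numbers
\[
z_l=\frac2\sT\int_{\sT/2}^{\sT}Y_{0,t}(f_l)\,dt .
\]
The martingales $M(f_l)$ have vanishing mutual brackets. By Knight's theorem \cite[Chapter V, \S1]{RY}, on an extension of the probability space,
\[
M_t(f_l)=w_l\bigl(\langle M(f_l)\rangle_t\bigr),
\]
where the $w_l$ are independent Brownian motions. They are independent of $\sF_0$, because the theorem also applies after conditioning on any event of $\sF_0$.

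On $E_D$, assumptions (i) and (ii) give $\frac12\le|b|\le2D$ on $[0,\delta]\times B_\delta$. Hence
\[
s_0\le\langle M(f_l)\rangle_\delta\le16D^2s_0,\qquad s_0=\tfrac14\delta r^d\|\varphi\|_{L^2}^2=cD^{-19}.
\]
Call $l$ \emph{good} if $|w_l+z_l|\ge\frac12\sqrt{s_0}$ throughout $[s_0,16D^2s_0]$. Whatever $z_l$ is, $|w_l(s_0)+z_l|\ge\sqrt{s_0}$ with probability bounded below. The reflection principle then shows that $l$ is good with probability at least $c/D$. These events are conditionally independent. So at least $cL/D$ indices are good, outside an event of probability $e^{-cL/D}$. Off that event, on $E_D$,
\begin{equation}\label{deposit}
\sum_l|M_\delta(f_l)+z_l|\ge cD^{14}D^{-19/2}\ge cD^4 .
\end{equation}

\smallskip
\emph{Step 3: the deposit cannot be cancelled.}
Let $\epsilon_l$ be the sign of $M_\delta(f_l)+z_l$, and put $f=\sum_l\epsilon_lf_l$. This function is $\sF_\delta$-measurable and supported in $B_1$. It satisfies $|f|\le1$ and $|\Delta f|\le CD^{36}$.

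For $t\ge\delta$, the process $N_t=\sum_l\epsilon_l(M_t(f_l)-M_\delta(f_l))$ is a martingale. Its bracket is at most the left side of \eqref{smallqv}. By the exponential martingale inequality, \eqref{smallqv} implies
\begin{equation}\label{nocancel}
\sup_t|N_t|\le D^3
\end{equation}
outside an event of probability $2e^{-cD^2}$.

On $E_D$, apply \eqref{restart}, started at time $0$, to each $f_l$. Multiply by $\epsilon_l$, add, and average over $t\in[\sT/2,\sT]$. We obtain
\[
\sum_l|M_\delta(f_l)+z_l|\le\sup_t|N_t|+C\bigl(\sT^{-1}+\sT^{\beta-1}D^{36}\bigr)\int_0^{\sT}\!\!\int_{B_1}|u|\,dy\,ds .
\]
By \eqref{smallu} and the choice of $m$, the last term is at most $CD^{39}\sT^{-(1-\beta)/2}\le C$. Thus \eqref{deposit} and \eqref{nocancel} give $cD^4\le D^3+C$, which is false for large $D$. Hence $E_D$ is contained in the union of the three exceptional events.
\end{proof}

\subsection{Records and their waiting times}\label{s:rec}
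Assume \eqref{G}. Fix a horizon $T\in[1,\infty)$ and a tempered solution up to $\sigma\le T$. When $g$ is constant we also allow $T=\infty$. For $n\in\Z$, define $t_n$, $\ell_n$ and $G_n$ by
\begin{equation}\label{scales}
t_n^H\,g(2^nt_n/T)=\Lambda,\qquad\ell_n=t_n^{\beta/2},\qquad G_n=1+t_n+t_n^Hg(2^n).
\end{equation}
The function $g$ is continuous and nondecreasing, so $t_n$ is well defined and nonincreasing in $n$. For constant $g$, the first relation means $t_n=(\Lambda/g)^{1/H}$. We use $t_n$ and $\ell_n$ as the units of time and length at height $2^n$.

Choose $x_0$ with $v_0:=|u_0(x_0)|>\frac12\|u_0\|_\infty$, and let $\tau_0=0$. Given $(\tau_i,x_i,v_i)$, put $n_i=\lfloor\log_2v_i\rfloor$ and
\[
\tau_{i+1}=\sigma\wedge\inf\bigl\{t\ge\tau_i:\ |U(t,x)|\ge2v_ie^{|x-x_i|/8\ell_{n_i}}\text{ for some }x\bigr\}.
\]
If $\tau_{i+1}=\sigma$, stop and set $i_*=i$. Otherwise, since $U$ is tempered, equality holds at time $\tau_{i+1}$ on a nonempty compact set. Let $x_{i+1}$ be the lexicographically first point of this set, and let $v_{i+1}=|U(\tau_{i+1},x_{i+1})|$. If the construction never stops, set $i_*=\infty$.

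The $n_i$ are strictly increasing, so the $\ell_{n_i}$ are nonincreasing. The triangle inequality and induction give, for $k\le i\le i_*$,
\begin{gather}
|U(t,x)|\le2v_ie^{|x-x_i|/8\ell_{n_i}}\qquad(0\le t\le\tau_{i+1}),\label{ceiling}\\
v_i\ge2^{i-k}v_k\,e^{|x_i-x_k|/8\ell_{n_k}}.\label{gain}
\end{gather}
By \eqref{gain} with $k=0$ and by temperedness, only finitely many $\tau_i$ lie in any bounded interval.

In this subsection, constants may depend on $\beta,d,g,C_0$ and on an upper bound for $(1+\|u_0\|_{\mathrm C^2})/v_0$. They do not depend on $T$, on $\sigma$, or on the solution. By \eqref{G},
\begin{equation}\label{aupper}
|a(u)|\le C\lambda^2\psi(v)\qquad\text{if }|u|\le\lambda v,\ \lambda\ge1,\ v\ge v_0 .
\end{equation}

\begin{lem}\label{l:wait}
Let $B=2m/\alpha$. There are nonnegative $\sF_{\tau_{k+1}}$-measurable variables $X_k$, with $\E[X_k^2\mid\sF_{\tau_k}]\le C$ on $\{k\le i_*\}$, such that for every finite $i\le i_*$,
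\begin{equation}\label{master}
\tau_{i+1}\le C\sum_{n=n_0}^{n_i}t_nG_n^B+C\sum_{k=0}^it_{n_k}X_k .
\end{equation}
\end{lem}

\begin{proof}
Write $\theta_i=\tau_{i+1}-\tau_i$ and $s_i=t_{n_i}$.

\smallskip
\emph{Step 1: rescaling.}
On $\{i\le i_*\}$, put
\[
u(s,y)=\frac{U(\tau_i+s_is,\,x_i+\ell_{n_i}y)}{v_i},\qquad\tau=\frac{\theta_i}{s_i},\qquad t_*=\frac{\tau_i}{s_i}.
\]
The shifted and rescaled noise is a white noise for the filtration $(\sF_{\tau_i+s_is})_{s\ge0}$. By \eqref{weak}, assumption (iii) of Proposition \ref{p:trap} holds with $b=s_i^Ha(v_iu)/v_i$ up to time $\tau$. By \eqref{ceiling} and \eqref{aupper}, assumption (i) holds as soon as $D\ge C_2G_{n_i}$, for a suitable $C_2\ge2$.

If $D^m\le T/s_i$, then $|u|\ge D^{-m}$ implies $v_i|u|\ge2^{n_i}s_i/T$. So (ii) follows from \eqref{G} and \eqref{scales}. If $D^m>T/s_i$, then $E_D$ is empty.

Let $\sD_i$ be the supremum of $1$ and of the integers $D\ge C_2G_{n_i}$ for which $E_D$ occurs. By Proposition \ref{p:trap}, all moments of $\sD_i$ given $\sF_{\tau_i}$ are bounded by constants.

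\smallskip
\emph{Step 2: the noise between two records.}
For $n\ge n_k$ and $t\ge\tau_k$, let
\[
V_{k,n}(t,x)=\int_{\tau_k}^{t\wedge\tau_{k+1}}\!\!\int_{\Rd}K^{\mu_n}_{t-s}(x-y)\,a(U(s,y))\,\sW(ds\times dy),\qquad\mu_n=\ell_n^{-2}.
\]
For an integer $j\ge0$ and $z\in\Z^d$, let $[V]_{k,n,j,z}$ be the $\alpha$-H\"older seminorm on $[0,2]\times[-2,2]^d$ of
\[
(s,y)\longmapsto V_{k,n}\bigl(\tau_k+t_n(j+s),\,x_k+\ell_n(z+y)\bigr).
\]
Put $h_{k,n,z}=v_k\exp(\ell_n|z|/8\ell_{n_k})$. In these coordinates, \eqref{ceiling} and $\ell_n\le\ell_{n_k}$ give $|U|\le2h_{k,n,z}e^{|y|/8}$ up to time $\tau_{k+1}$, for all $y\in\Rd$. So the integrand is at most $C\psi(h_{k,n,z})e^{|y|/4}$.

We have $K^{\mu_n}_{t_nr}(\ell_ny)=\ell_n^{-d}K^1_r(y)$. Lemma \ref{l:ker}(b) therefore yields, for every $p\ge2$,
\[
\E\bigl[[V]_{k,n,j,z}^p\bigm|\sF_{\tau_k}\bigr]^{1/p}\le C_p\,t_n^H\psi(h_{k,n,z})\sqrt{\log(2+j)} .
\]
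Let $\varepsilon=1/(4B)$ and
\[
\Xi_k=\sup_{n\ge n_k,\ j,\ z}\ \frac{[V]_{k,n,j,z}}{t_n^H\,\psi(h_{k,n,z})\,(1+n-n_k+j+|z|)^\varepsilon}.
\]
Bound the $p$th power of the supremum by the sum of the $p$th powers, with $p$ large. This shows that all moments of $\Xi_k$ given $\sF_{\tau_k}$ are bounded by constants.

\smallskip
\emph{Step 3: regularity at a record.}
Fix $k\le i$. Take $n=n_i$ and $j=\lfloor(\tau_i-\tau_k)/s_i\rfloor$, and let $z$ be a lattice point nearest to $(x_i-x_k)/\ell_n$. The corresponding box contains the set $[0,1]\times B_1$ of the coordinates of Step 1.

By \eqref{gain}, $h_{k,n,z}\le C2^{k-i}v_i$. Hence
\[
t_n^H\psi(h_{k,n,z})\le C2^{k-i}v_iG_{n_i}.
\]
Also by \eqref{gain}, $|x_i-x_k|\le8\ell_{n_k}(1+n_i-n_k)$. Hence $1+n-n_k+j+|z|\le C\,\Pi_{k,i}$, where
\[
\Pi_{k,i}=\Bigl(1+\frac{\tau_i-\tau_k}{s_i}\Bigr)(1+n_i-n_k)\,\frac{s_k}{s_i}.
\]

Now use \eqref{killed} with $\mu=\mu_{n_i}$. Its first term is controlled by Lemma \ref{l:ker}(d). Its second term becomes, after rescaling, the space-time convolution of $J^1$ with $u$, where $u$ is extended by zero outside $[-t_*,\tau]$. It is controlled by Lemma \ref{l:ker}(c) and \eqref{ceiling}. Its third term equals $\sum_{k\le i}V_{k,n_i}$ on $[\tau_i,\tau_{i+1}]$. For $0\le s\le1\wedge\tau$ and $|y|\le1$ we get
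\begin{gather*}
|u(s,y)-u(0,0)|\le CG_{n_i}R_i\,(s+|y|)^\alpha,\\
R_i=1+\sum_{k\le i}2^{k-i}\,\Xi_k\,\Pi_{k,i}^\varepsilon .
\end{gather*}

Recall that $|u(0,0)|=1$. Let $D$ be the least integer exceeding $\sD_i+C(G_{n_i}R_i)^{1/\alpha}$, with $C$ large. If $\tau\ge D^m$, then $E_D$ occurs, contrary to the definition of $\sD_i$. Thus $\tau<D^m$. Since $(G_{n_i}R_i)^{B/2}\le G_{n_i}^B+R_i^B$, we conclude that
\begin{equation}\label{oneepoch}
\theta_i\le Cs_i\bigl(\sD_i^m+G_{n_i}^B+R_i^B\bigr).
\end{equation}

\smallskip
\emph{Step 4: summation.}
By Jensen's inequality,
\[
R_i^B\le C+C\sum_{k\le i}2^{k-i}\,\Xi_k^B\,\Pi_{k,i}^{1/4}.
\]
Let $\eta\in(0,1)$. Apply the arithmetic-geometric mean inequality to $\Xi_k^{4B}$ and the three factors of $\Pi_{k,i}$. As $s_i\le s_k$, this gives
\[
s_i\,\Xi_k^B\,\Pi_{k,i}^{1/4}\le\eta(\tau_i-\tau_k)+s_i(n_i-n_k)+3s_k+\eta^{-1}s_k\Xi_k^{4B}.
\]
We have
\[
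\tau_i-\tau_k=\sum_{k\le l<i}\theta_l,\qquad s_i(n_i-n_k)\le\sum_{k\le l<i}\ \sum_{n_l<n\le n_{l+1}}t_n .
\]
For fixed $l$, the sum of $2^{k-i}$ over all pairs with $k\le l<i$ is at most $2$. Summing \eqref{oneepoch} over the indices $0,\dots,i$ therefore gives
\[
\tau_{i+1}\le C\eta\,\tau_i+C\sum_{n=n_0}^{n_i}t_nG_n^B+C\eta^{-1}\sum_{k\le i}s_k\bigl(\sD_k^m+\Xi_k^{4B}\bigr).
\]
Choose $\eta$ with $C\eta\le\frac12$, and put $X_k=\sD_k^m+\Xi_k^{4B}$.
\end{proof}

We can now fix the constant in the main theorems:
\[
\rho_0=\frac H{4(B+1)}.
\]

\begin{lem}\label{l:sum}
Assume \eqref{O} and $\rho\le\rho_0$. For each $n_0\in\Z$ there is a constant $C$ such that, for all finite $T\ge1$,
\[
\sum_{n\ge n_0}t_nG_n^B\le C\sqrt T .
\]
\end{lem}

\begin{proof}
Let $\omega_n=2^nt_n/T$. Then
\[
t_n=\bigl(\Lambda/g(\omega_n)\bigr)^{1/H},\qquad 2^n=T\omega_n\bigl(g(\omega_n)/\Lambda\bigr)^{1/H}.
\]
Since $\rho\le H$, the second identity gives $\omega_{n+1}\ge\sqrt2\,\omega_n$. Note also that
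\[
t_n^Hg(2^n)=\Lambda\,\frac{g(T\omega_n/t_n)}{g(\omega_n)}.
\]
By \eqref{O}, $g$ is unbounded. Fix $\omega_*\ge1$ with $g(\omega_*)\ge\Lambda$.

Suppose $n\ge n_0$ and $\omega_n\le\omega_*$. Then $t_n\ge c$, and so $\omega_n\ge c/T$. There are at most $C\log(2T)$ such $n$. For each of them, $t_n\le CT^{\rho/H}$ and $t_n^Hg(2^n)\le CT^\rho$. Their total contribution is at most $CT^{1/4}\log(2T)$.

For the other $n$ we have $t_n\le1$ and
\[
G_n\le CT^\rho r_n,\qquad r_n=\frac{g(\omega_n/t_n)}{g(\omega_n)}\le t_n^{-\rho}.
\]
Moreover, the sum of these $t_n$ is bounded uniformly in $T$, by \eqref{O} and the geometric spacing of the $\omega_n$.

Group these indices into the blocks $2^{-j-1}<t_n\le2^{-j}$, $j\ge0$. In block $j$ we have $\omega_n/t_n\le\omega_{n+2j+2}$. So $r_n\le2^H$, except possibly for the last $2j+2$ indices of the block. The total contribution is thus at most
\[
CT^{B\rho}\Bigl(1+\sum_{j\ge0}(j+1)2^{-j(1-B\rho)}\Bigr)\le CT^{1/4}.\qedhere
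\]
\end{proof}

\subsection{Proof of the second main theorem}\label{s:second}

\begin{proof}[Proof of Theorem \ref{t:non}]
(a) Since $\sigma\le T$, the index $i_*$ is finite and $\sigma=\tau_{i_*+1}$. The event $\{k\le i_*\}$ and the level $n_k$ are $\sF_{\tau_k}$-measurable, and the $n_k$ are distinct. Taking expectations in \eqref{master} and using Lemma \ref{l:sum}, we get
\[
\E\sigma\le C\sum_{n\ge n_0}t_nG_n^B\le C\sqrt T .
\]

(b) Suppose that $U$ is a tempered solution up to $\sigma=T_0$, where we may assume $T_0\le1$. We change the measure so that $U$ quickly reaches a high level, and then repeat the argument of (a).

Changing the sign of $U$ if necessary, take a closed ball $O$ centered at a point $x_0$, on which $u_0\ge2c_1>0$. Take $\phi\in\mathrm C_c^\infty$ supported in $O$, with $0\le\phi\le1$ and $\phi(x_0)=1$. Construct the records with $T=1$, with this $x_0$, and with $v_0=N\ge1+\|u_0\|_{\mathrm C^2}$. Then \eqref{ceiling} and \eqref{gain} still hold.

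For $0<\eta<T_0$, let
\begin{gather*}
\tau'=\eta\wedge\tau_1\wedge\inf\{t:\min_OU(t,\cdot)\le c_1\},\\
\vartheta(s,y)=\frac{4N\phi(y)}{\eta\,a(U(s,y))}\,\mathbf 1_{s\le\tau'} .
\end{gather*}
By \eqref{G}, $\vartheta$ is bounded, and it has compact support. By Girsanov's theorem there is a measure $\Q$, equivalent to $\P$, under which $\widetilde\sW=\sW-\vartheta\,ds\,dy$ is a white noise. We have
\[
U(t,x)=K_tu_0(x)+\frac{4N}\eta\int_0^{t\wedge\tau'}K_{t-s}\phi(x)\,ds+\widetilde V(t,x),
\]
where $\widetilde V$ is the stochastic convolution with respect to $\widetilde\sW$.

Keep $N$ fixed and let $\eta\to0$. By \eqref{ceiling} and Lemma \ref{l:ker}(a), $\sup_{[0,\tau']\times O}|\widetilde V|\to0$ in $\Q$-probability. The middle term is nonnegative. So, with $\Q$-probability tending to one, $U>c_1$ on $[0,\tau']\times O$. With $\Q$-probability tending to one, $\tau'=\eta$ would also force $U(\eta,x_0)>3N$, which \eqref{ceiling} forbids. Hence $\Q(\tau_1<\eta)\to1$, and so $\E_\Q\tau_1\to0$.

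After $\tau_1$ the two noises have the same increments. For $i\ge1$, the proof of \eqref{oneepoch} therefore applies under $\Q$, with $V_{0,n}$ defined by means of $\widetilde\sW$. The only change is the additional term
\[
\frac{4N}\eta\int_0^{\tau'}K^\mu_{t-s}\phi(x)\,ds
\]
in \eqref{killed}. For $t\ge\tau_1$, Lemma \ref{l:ker}(d) bounds its increments in the same way as those of $K^\mu_tu_0$, because $v_i\ge N$. The constants do not depend on $N$ or $\eta$.

Step 4 of Lemma \ref{l:wait} now gives \eqref{master} with an additional $2\tau_1$ on the right. Hence
\[
T_0\le2\,\E_\Q\tau_1+C\sum_{n\ge\lfloor\log_2N\rfloor}t_nG_n^B .
\]
Let $\eta\to0$ and then $N\to\infty$. By Lemma \ref{l:sum} the right side tends to zero, a contradiction.
\end{proof}

\subsection{Proof of the first main theorem}\label{s:first}
Let $\pi_N$ be the projection of $\R$ onto $[-N,N]$, where $N>1+\|u_0\|_\infty$. The coefficient $a\circ\pi_N$ is Lipschitz and vanishes at zero. By Lemma \ref{l:ker}(a), Picard iteration converges in the norm $\sup_{t\le T,\,x}e^{|x|-\lambda t}\|\cdot\|_{L^p(\Omega)}$ when $\lambda$ is large. By Kolmogorov's theorem, the limit $U_N$ is continuous and tends to zero at spatial infinity, uniformly on $[0,T]$.

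Let $\zeta_N$ be the first time at which $\sup_x|U_N|=N$. By the usual Gronwall argument, the $U_N$ are consistent up to these times. They define the solution $U$ up to $\zeta=\lim_N\zeta_N$.

\begin{proof}[Proof of Theorem \ref{t:test}]
(b) The field $U$ is a tempered solution up to $\zeta_N\wedge T$. By Theorem \ref{t:non}(a), $\E[\zeta\wedge T]\le C\sqrt T$. Thus $\P(\zeta\ge T)\le C/\sqrt T$, and $\zeta<\infty$ almost surely. If $\zeta>T_0$ almost surely for some $T_0>0$, then $U$ is a tempered solution on $[0,T_0]$. Theorem \ref{t:non}(b) excludes this.

(a) Fix $T>0$ and $p>2(d+1)/H$. For a constant $\lambda>0$ to be chosen, let $h$ solve
\[
h'=\lambda\,h\,g(h)^{1/H},\qquad h(0)=N .
\]
Since \eqref{O} fails, $h$ is finite for all times. Let $\bar U$ solve \eqref{sie} on $[0,T]$ with the Lipschitz coefficient $a(\pi_{h(s)}u)$. This coefficient is at most $Cg(h(s))|u|$ in absolute value, with $C$ independent of $N$ and $\lambda$.

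Write $\gamma(s)=g(h(s))^{1/H}$. For $s<t$ let $y=\log(h(t)/h(s))$, so that $y=\lambda\int_s^t\gamma$. Since $\rho\le H/2$, we have $\gamma(t)\le\gamma(s)e^{y/2}$. Therefore $y\le\lambda(t-s)\gamma(s)e^{y/2}$. Changing variables from $s$ to $y$, we find
\begin{equation}\label{barrier}
\int_0^t(t-s)^{2H-1}g(h(s))^2\,\frac{h(s)}{h(t)}\,ds\le\lambda^{-2H}\int_0^\infty y^{2H-1}e^{-y/2}\,dy .
\end{equation}

For $t\le T$ we have $|K_tu_0(x)|\le Ce^{-|x|}$. Apply the Burkholder inequality, Lemma \ref{l:ker}(a) with $\kappa=1$, and \eqref{barrier} to the Picard iterates. If $\lambda$ is large, depending on $p$ and $T$ but not on $N$, induction gives
\[
\|\bar U(t,x)\|_{L^p(\Omega)}\le C\,h(t)^{1/2}e^{-|x|},\qquad t\le T .
\]
Next use Lemma \ref{l:ker}(a) and Kolmogorov's theorem on each unit spatial cube, and sum over the cubes. As $\rho\le\frac14$, we get
\[
\Bigl\|\sup_{s\le t}\sup_x|\bar U(s,x)|\Bigr\|_{L^p(\Omega)}\le Cg(h(t))\,h(t)^{1/2}\le Ch(t)^{3/4}.
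\]
Split $[0,T]$ according to the dyadic value of $h(t)/N$. Markov's inequality gives
\[
\P\bigl(\sup_x|\bar U(t,x)|\ge h(t)\text{ for some }t\le T\bigr)\le C\sum_{j\ge0}(2^jN)^{-p/4}\le CN^{-p/4}.
\]
Up to the first such time, $\bar U$ is bounded and solves the original equation, so it coincides with $U$. Hence $\P(\zeta\le T)\le CN^{-p/4}$. Let $N\to\infty$.
\end{proof}

\subsection{Proof of the third main theorem}\label{s:third}

\begin{proof}[Proof of Theorem \ref{t:lin}]
On bounded time intervals, all moments of $U$ are bounded uniformly in $x$; see \cite{A,MN}. By Lemma \ref{l:ker}(a), so are the moments of its supremum over a unit cube. The Borel--Cantelli lemma then shows that $U$ is a tempered solution up to $\sigma=\infty$.

Condition \eqref{G} holds with $g\equiv c_0$ and $\rho=0$. Construct the records with $T=\infty$. Now $t_n$, $\ell_n=\ell$ and $G_n$ do not depend on $n$. By \eqref{master}, every $\tau_i$ is finite. So $i_*=\infty$, $\tau_i\to\infty$, and
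\[
\tau_{i+1}\le C(1+n_i-n_0)+C\sum_{k\le i}X_k .
\]
The strong law for martingale differences with bounded variances gives
\[
\limsup_{i\to\infty}\frac1i\sum_{k\le i}X_k\le C\qquad\text{almost surely.}
\]
Since $i\le n_i-n_0$, there is a nonrandom $C_3$ such that $\tau_{i+1}\le C_3\log v_i$ for all large $i$.

Let $\kappa=1/(16\ell)$. For large $t$, choose $i$ with $\tau_i\le t<\tau_{i+1}$. By \eqref{gain} with $k=0$,
\[
e^{-\kappa|x_i-x_0|}\,|U(\tau_i,x_i)|\ge\sqrt{v_0v_i}\ge\sqrt{v_0}\,e^{t/(2C_3)} .
\]
This proves the theorem with $c=1/(2C_3)$.
\end{proof}

\section{Conclusions}\label{s:conc}
The BTBM kernel gives smoother solutions than the heat kernel, and gives them in more dimensions, but those solutions are much less stable. Linear noise makes them grow exponentially. A logarithmic correction of order greater than their temporal H\"older exponent makes them explode. The same holds for every $\beta\in[\frac12,1)$. In $d=1$ the critical logarithmic exponent tends to $\frac14$ as $\beta\uparrow1$, whereas at $\beta=1$ the threshold jumps to the power $\frac32$. Table \ref{tab} compares the two equations.

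\begin{table}[h]
\begin{tabular}{|l|c|c|}\hline
Coefficient $a(u)$ & Heat equation & SIE \eqref{sie}, $\frac12\le\beta<1$\\ \hline
$\lambda u$, $\lambda\ne0$ & decays & grows exponentially\\
$u\log^\theta(e+|u|)$, $0<\theta\le H$ & global & global\\
$u\log^\theta(e+|u|)$, $\theta>H$ & global & explodes a.s.\\
$|u|^\gamma$, $1<\gamma\le1+\rho_0$ & global & explodes a.s.\\
$|u|^\gamma$, $1+\rho_0<\gamma\le\frac32$ & global & not decided here\\
$|u|^\gamma$, $\gamma>\frac32$ & may explode & not decided here\\ \hline
\end{tabular}
\smallskip
\caption{The heat column refers to the one-dimensional results of \cite{KKMS,M91,S,M00} on bounded domains. The last column is for nonzero compactly supported data on $\Rd$.}
\label{tab}
\end{table}

Three limitations should be noted.

First, the constant $\rho_0$ given by the proof is very small. The integral test covers the region where the transition takes place, including all powers and iterates of the logarithm. It says nothing about $|u|^\gamma$ for larger $\gamma$. We have no comparison principle with which to pass from smaller coefficients to larger ones, and we do not know whether explosion is monotone in $\gamma$.

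Second, we assumed $\beta\ge\frac12$. Proposition \ref{p:trap} does not use this. For smaller $\beta$, however, the logarithm in Lemma \ref{l:ker}(b) becomes a power, and Step 4 of Lemma \ref{l:wait} would need a new argument.

Third, the non-explosion half of the test is proved for compactly supported data and $a(0)=0$. The explosion half, Theorem \ref{t:non}, needs neither assumption.

\appendix
\section{Glossary of acronyms and notation}
\begin{itemize}
\item BTBM: Brownian-time Brownian motion. SIE: stochastic integral equation.
\item $K$, $K^\mu$, $J^\mu$: the time-fractional heat kernel, its killed version, and the associated renewal kernel.
\item $H=\frac12-\frac{\beta d}4$, $\alpha=H/2$, and $\psi(u)=ug(u)$.
\item $\Lambda$, $m$: the constants of Proposition \ref{p:trap}. Also $B=2m/\alpha$.
\item $t_n$, $\ell_n$, $G_n$: the units of time and length, and the bound on the rescaled noise, at height $2^n$.
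\item $(\tau_i,x_i,v_i)$: the time, place and height of the $i$th record.
\item $\mathrm C^2_b$: functions with bounded continuous derivatives of orders $0,1,2$. $\mathrm C^2_c$: those with compact support.
\end{itemize}

\end{document}
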